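\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Gies}{\mathrm{Gies}_G(C_A)}
\newcommand{\Giesss}{\mathrm{Gies}_G(C_A)^{\mathtt L\text{-}ss}}
\newcommand{\Bun}{\mathrm{Bun}_G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
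\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}

\begin{document}

\title{Torsors on semistable curves: a short construction of the degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balaji's theorem on the degeneration of the moduli of $G$-torsors when a smooth curve acquires a node, for $G$ almost simple and simply connected. Gieseker torsors are defined by one explicit toric model, and the properties of their stack follow from a computation with monomials. Evaluating $G$-invariant polynomials on sections of the adjoint bundle maps this stack to the quotient of a vector bundle by a general linear group. Over the semistable locus the map is proper and quasi-finite, and this gives a flat projective moduli space.
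\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an almost simple, simply connected group $G$ of rank $\ell$ over $k=\mathbb C$. Write $A=\Spec k[[t]]$, with generic point $K$ and closed point $o$. Let $C_A\to A$ be a flat projective family of curves of genus $g\geq1$ with regular total space. We assume that $C_K$ is smooth and that the closed fibre $C$ is irreducible with one node $c$.

Ramanathan \cite{Ra} constructed the projective moduli scheme of $\mu$-semistable $G$-torsors on $C_K$. The problem is to extend this scheme, and the stack $\Bun(C_K)$, flatly over $A$, so that the limit again classifies torsors. For vector bundles this was done by Gieseker \cite{G2}, Nagaraj--Seshadri \cite{NS} and Kausz \cite{Ka}, who insert chains of rational curves at the node. The result for general $G$ is the main theorem of Balaji \cite{B}. We prove it in the following form.

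\begin{theorem*}[see \ref{stack} and \ref{moduli}]\
\begin{enumerate}
\item The stack $\Gies$ of Gieseker torsors \textup{(\ref{gies})} is algebraic and regular, and it is flat and locally of finite type over $A$. Its generic fibre is $\Bun(C_K)$. Its closed fibre is a divisor $\sum_{j=0}^\ell d_jD_j$ with normal crossings, whose $\ell+1$ irreducible components $D_j$ are smooth and are indexed by the extended Dynkin diagram.
\item The open substack $\Giesss$ of $\mathtt L$-semistable Gieseker torsors \textup{(\ref{Lss})} has a good moduli space $\cM$, whose geometric points are the $S$-equivalence classes. The scheme $\cM$ is normal, and it is flat and projective over $A$. Its generic fibre is the moduli scheme of $\mu$-semistable $G$-torsors on $C_K$.
\end{enumerate}
\end{theorem*}

Part I (\S\S2--5) constructs the stack and describes its one-parameter families. Part II (\S\S6--8) constructs the moduli space. No result of \cite{B} is used.

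\subsubsection*{On the formulation}
Three points of comparison with \cite{B} should be stated at the outset.

(i) In \cite{B}, Gieseker torsors are pulled back locally from standard models. The group scheme on a standard model is defined in \cite[\S4]{B} by means of a map $Z[d-1]\to\mathsf N^{(d)}$ whose displayed formulae have poles when $d\geq3$. So the definition needs repair, and we do not claim an isomorphism with the category literally defined there. We supply a standard model, and we work with equivariant $G$-torsors in place of their invariant direct images. On one-parameter families the definition of \cite{B} does not involve that map, and the two notions are given by the same data, up to ramified base change (\ref{compare}).

(ii) The description of the components is announced in \cite[\S8]{B} without proof. Here it is proved, together with the multiplicities $d_j$. These cannot be lowered over $A$, but a variant over a ramified cover of $A$ has reduced closed fibre (\ref{mult}).

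(iii) As in \cite{B}, $\mathtt L$-semistability is a GIT condition on an atlas. The polarization in \cite{B} depends on a representation and on several parameters. Ours is the inverse determinant of cohomology of a twist of the adjoint bundle.

\subsubsection*{The idea of the proof in outline}
The node $xy=t$ is the multiplication map of $\bA^1$. We replace $\bA^1$ by the toric stack of the cone over the Weyl alcove. The multiplication map of that stack contains a family of twisted chains, which carries a tautological $G$-torsor $P$. A Gieseker torsor is one that is isomorphic to $P$ near the chain. No affine root changes sign on the alcove, and this forces $H^1(\ad P)$ to vanish along the chain. Hence Gieseker torsors form an open substack of the stack of all $G$-torsors on a family of twisted curves, and (1) follows.

For (2), we evaluate all $G$-invariant polynomials on a basis of sections of $\ad E(m)$. This defines a map to a vector bundle $Z$ over $A$, and a tangent space computation shows that its fibres are discrete. Suppose that a one-parameter family has a semistable limit in $Z$. Then its sections generate a lattice closed under the Lie bracket. Enlarging this lattice as far as possible gives a limiting torsor, and an inequality for slopes shows that the sections remain a basis in the limit. So the map is proper over the semistable locus.

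The argument does not need two-dimensional Bruhat--Tits group schemes, the McKay correspondence, Kawamata coverings or laced torsors. Nor does it use the degeneration for $\GL(n)$ or the moduli of singular principal bundles, on both of which \cite{B} depends.

\subsubsection*{Related works}
Part I is closest to the work of Martens--Thaddeus \cite{MT} and Solis \cite{So}. The former build torsors on chains from the rays of a stacky fan in order to compactify $G$. The latter uses torsors on twisted chains, governed by the alcove, to obtain a degeneration of $\Bun$ that satisfies the existence part of the valuative criterion. We take the use of twisted chains from them, and the existence half of \ref{traits} is a version of Solis's theorem. The cone over the alcove comes from Mumford \cite{KKMS}; see also \cite[\S9]{B}. The cyclic cover of $xy=\pi^q$ was used by Faltings \cite{F2} and Seshadri, and in \cite{So,B}.

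In Part II, our map extends Gieseker's determinant map \cite{G1}, and the second half of the proof of \ref{generic} is the classical argument for that map. Describing torsors by Lie algebra structures goes back to \cite{Ra}; see also \cite{F1,GS}. Describing them by invariant polynomials is Schmitt's idea \cite{Sc}. It leads to projective moduli of singular principal bundles \cite{Bh,Sc,La}, but those constructions do not give flatness. Lemma \ref{lattice} is in the spirit of Bruhat--Tits theory, and \cite{BIS} proves a much more general valuative criterion of this kind.

For classical groups, conformal blocks give flat projective degenerations \cite{BG,W,ZZ}. For $\SL(n)$, a proper flat moduli space over $\overline M_g$ is announced in \cite{HHIS}.

\subsubsection*{Notations and conventions}
\begin{enumerate}
\item[(a)] $T\subset G$ is a maximal torus, and $Y(T)$ is its cocharacter lattice, which equals the coroot lattice. We write $\ft\subset\fg$ for the Lie algebras, $\kappa$ for the Killing form, $\epsilon_\alpha:\bG_a\to G$ for the root homomorphisms, and $n=\dim G$.
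\item[(b)] $J=\{0,\dots,\ell\}$ is the set of nodes of the extended Dynkin diagram. The vertices of the closed alcove are $\theta_0=0,\theta_1,\dots,\theta_\ell$. The number $d_j$ is the least positive integer with $d_j\theta_j\in Y(T)$, and $d=(d_j)_{j\in J}$.
\item[(c)] For $a\in\bZ^J$ we put $u^a=\prod u_j^{a_j}$. Inequalities in $\bZ^J$ are componentwise.
\item[(d)] A \emph{trait} is a complete discrete valuation ring $R$ over $k[[t]]$, with algebraically closed residue field, in which $t\neq0$. We write $\pi$ for a uniformizer and $C_R^\circ\subset C_R$ for the complement of the node, if there is one.
\end{enumerate}

\begin{center}\underline{\sc Part I}\end{center}

\section{Preliminaries}

We use freely Grothendieck's existence theorem, Artin approximation, the Keel--Mori theorem, Zariski's main theorem, the Hilbert--Mumford criterion, and the rigidity of semisimple Lie algebras. We also use the following facts.

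\begin{enumerate}
\item[(P1)] Let $\cW\to\cB$ be a proper, flat, finitely presented morphism of algebraic stacks. Then the stack $\Bun(\cW/\cB)$ is algebraic and locally of finite presentation over $\cB$, with affine relative diagonal \cite[Theorem 1.2]{HR}.
\item[(P2)] On a regular noetherian $k$-scheme of dimension two, restriction of $G$-torsors to the complement of a closed set of codimension two is an equivalence \cite[Th\'eor\`eme 6.13]{CS}.
\item[(P3)] Centralizers of semisimple elements of $G$ are connected \cite[Theorem 8.1]{St1}. The points of $G$ over any extension field of $k$ are generated by the root subgroups \cite{St2}. A $G$-torsor on a smooth affine curve over an algebraically closed field is trivial \cite{Ha}.
\item[(P4)] On a smooth projective curve in characteristic zero, tensor products of semistable vector bundles are semistable, and a $G$-torsor $E$ is $\mu$-semistable if and only if $\ad E$ is semistable \cite{Ra,RR}.
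\item[(P5)] A quasi-compact morphism $\phi$ from an algebraic stack to a scheme is a \emph{good moduli space} if $\phi_*$ is exact on quasi-coherent sheaves and $\phi_*\cO=\cO$. For a noetherian stack, such a $\phi$ is surjective, is stable under base change, and is universal for maps to algebraic spaces. Moreover $\phi_*$ preserves coherence, and two geometric points have the same image exactly when their closures in the geometric fibre over the base meet. GIT quotients in characteristic zero are examples \cite[4.7, 4.16, 6.6, 13.6]{Al}. As usual, the relation ``the closures meet'' is called \emph{$S$-equivalence}.
\end{enumerate}

Finally, the morphism $\mathrm{Ad}:G\to\GL(\fg)$ is finite. This has the following consequence.
\begin{enumerate}
\item[(P6)] A generic isomorphism between two $G$-torsors on a normal scheme extends, provided that it extends to an isomorphism of the adjoint bundles.
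\end{enumerate}

\section{The standard model and its torsor}

\subsubsection*{The base}
Put
\[
\Gamma=\{\gamma\in\bG_m^J:\gamma^d=1\},\qquad
B=\Spec k[[t]][s_0,\dots,s_\ell]/(s^d-t),\qquad \cB=[B/\Gamma].
\]
Then $\cB$ is flat over $A$ and $\cB_K=K$. Each $\{s_j=0\}$ is a Cartier divisor of $B$ isomorphic to $\bA^\ell$. Hence $B$ is regular, and its closed fibre is the normal crossing divisor $\sum d_j\{s_j=0\}$. The geometric points of $\cB$ over $o$ are classified by the nonempty subsets $I=\{j:s_j=0\}$ of $J$. The stabilizer of such a point has dimension $|I|-1$.

\subsubsection*{The curve}
In $\bA^J\times\bA^J$, with coordinates $(u,v)$, consider the open sets
\[
\Omega_j=\{u_i\neq0\text{ for }i<j,\ \ v_i\neq0\text{ for }i>j\},\qquad \Omega=\bigcup_{j\in J}\Omega_j .
\]
Let $\cN=[\Omega/\Gamma\times\Gamma]$. It maps to $[\bA^J/\Gamma]$ by $s_j=u_jv_j$, and to $\bA^2$ by $(x,y)=(u^d,v^d)$. Thus $xy=s^d$. After base change to $\bA^J$ it becomes $[\Omega/\Gamma]$, where $\gamma(u,v)=(\gamma u,\gamma^{-1}v)$.

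On $\Omega_j$ we use $\Gamma$ to make $u_i=1$ for $i<j$ and $v_i=1$ for $i>j$. This identifies $[\Omega_j/\Gamma]$ with the twisted node $[\{u_jv_j=s_j\}/\mu_{d_j}]$ over $\bA^J$. The coarse spaces $\{x_jy_j=s_j^{d_j}\}$ of these charts are glued by $x_jy_{j+1}=1$. The result is the usual expansion of a node into a chain of $\ell$ lines \cite{G2,Li}, with parameters $s_j^{d_j}$. So $[\Omega/\Gamma]$ is flat over $\bA^J$ and proper over $\{xy=s^d\}$, and it maps isomorphically onto the latter away from $x=y=0$.

Since $C_A$ is regular, $c$ has an \'etale neighbourhood $U$ which is \'etale over $\Spec k[[t]][x,y]/(xy-t)$. We may assume that $U$ has just one point above $c$, and that this is the only common zero of $x$ and $y$. Gluing $\cN\times_{\bA^2}U$ to $(C_A-c)\times_A\cB$ gives a proper flat family of twisted curves $\cW\to\cB$, which we call the \emph{standard model}. It comes with a proper morphism
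\[
p:\cW\longrightarrow C_A\times_A\cB
\]
which is an isomorphism away from $c$. We also write $p$ for its base changes and for the corresponding map on $[\Omega/\Gamma]$.

\subsubsection*{The torsor}
Define $\rho:\bG_m^J\to T$ by $\rho(\gamma)=\prod_j(d_j\theta_j)(\gamma_j)$. Let $P$ be the $G$-torsor on $\cN$ induced from $\Omega\to\cN$ by $(\gamma,\gamma')\mapsto\rho(\gamma)$. On $[\Omega/\Gamma]$ it is $\Omega\times G$, with $\Gamma$ acting on $G$ through $\rho$. We have
\[
\ad P=(\ft\otimes\cO)\oplus\bigoplus_\alpha\cL_\alpha ,
\]
where the sections of $\cL_\alpha$ are the functions of weight $\alpha\circ\rho$ under $\Gamma$.

For a root $\alpha$, exactly one translate $\alpha^+\in\alpha+\bZ$ takes values in $[0,1]$ on the alcove. Put $e=(d_j\alpha^+(\theta_j))_j$, so that $0\leq e\leq d$. A monomial $u^av^b$ has weight $\alpha\circ\rho$ if and only if $a-b\in e+\bZ d$. We include the case $\alpha=0$, with $e=0$ and $\cL_0=\cO$.

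\begin{lem}\label{local}
We have $R^ip_*\cL_\alpha=0$ for $i>0$, and $p_*\cO=\cO$. The module $F_\alpha=p_*\cL_\alpha$ is flat over $\bA^J$. These statements, and the formation of $F_\alpha$, are compatible with any base change on $\bA^J$. On each fibre $F_\alpha$ is torsion-free of rank one, and it is free if $s^e\neq0$ or $s^{d-e}\neq0$.
\end{lem}

\begin{proof}
We use the \v Cech complex of the affine cover $(\Omega_j)$. It is a direct sum over the Laurent monomials $u^av^b$ with $a-b\in e+\bZ d$. Since $0\leq e\leq d$, each of these satisfies $a\geq b$ or $a\leq b$. Fix one, and put
\[
J_1=\{j: a_i<0\text{ for some }i\geq j\},\qquad J_2=\{j:b_i<0\text{ for some }i\leq j\}.
\]
The monomial fails to be regular on $\bigcap_{j\in J'}\Omega_j$ exactly when $J'\subset J_1$ or $J'\subset J_2$. So its summand is the cochain complex of the simplex on $J$ relative to the union of the faces $J_1$ and $J_2$.

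If both faces are nonempty, then they meet: since $a\geq b$ or $a\leq b$, some index $i$ has $a_i<0$ and $b_i<0$. Thus the union is contractible unless it is empty, and it is empty exactly when $a,b\geq0$. Hence there is no higher cohomology, and $H^0$ is spanned by the monomials with $a,b\geq0$.

Put $\sigma=u^e$ and $\sigma'=v^{d-e}$. Then $F_\alpha$ has the basis $x^r\sigma,\ y^r\sigma'$ ($r\geq0$) over $k[s]$, and
\begin{equation}\label{rel}
y\sigma=s^e\sigma',\qquad x\sigma'=s^{d-e}\sigma .
\end{equation}
For $e=0$ this is the structure sheaf. The augmented \v Cech complex is a bounded exact complex of free $k[s]$-modules, so it stays exact after base change. By \eqref{rel}, a fibre of $F_\alpha$ is free if $s^e\neq0$ or $s^{d-e}\neq0$. Otherwise it is the direct sum of the structure sheaves of the two branches.
\end{proof}

\section{The stack of Gieseker torsors and its closed fibre}

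\begin{defn}\label{gies}
Let $S$ be an $A$-scheme with an $A$-morphism $S\to\cB$. A $G$-torsor $E$ on $\cW_S$ is \emph{admissible} if every point of $U_S$ above $c$ has an \'etale neighbourhood over whose inverse image under $p$ we have $E\simeq P$. A \emph{Gieseker torsor} over $S$ is a morphism $S\to\cB$ together with an admissible torsor on $\cW_S$. These form a stack $\Gies$ over $A$.
\end{defn}

In the language of \cite{B}, the coarse curve of $\cW_S$ is the modification of $C_S$. Near the chain, the direct images on it of $\mathrm{Aut}(P)$ and $\mathrm{Isom}(P,E)$ play the roles of the group and the torsor of an admissible pair.

\begin{lem}\label{open}
$\Gies$ is an open substack of $\Bun(\cW/\cB)$.
\end{lem}

\begin{proof}
Let $S$ be of finite type over $A$, and let $E$ be a torsor on $\cW_S$ which is admissible on the geometric fibre over a point $z\in S_o$. It suffices to show that $E\simeq P$ over an \'etale neighbourhood of $(c,z)$.

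Let $\cO$ be the strict henselization of $C_S$ at $(c,z)$, and let $\fm$ be the maximal ideal of $S$ at $z$. We are given an isomorphism $E\simeq P$ over $\cO/\fm\cO$. The obstruction to lifting an isomorphism from $\cO/\fm^i\cO$ to $\cO/\fm^{i+1}\cO$ lies in a sum of copies of $R^1p_*\ad P$, taken on the fibre. This vanishes by \ref{local}. The existence theorem now gives an isomorphism over the completion of $\cO$, and Artin approximation gives one over $\cO$.
\end{proof}

\begin{thm}\label{stack}
The morphism $\Gies\to\cB$ is smooth and surjective, with geometrically connected fibres and affine diagonal. Consequently $\Gies$ is irreducible, and part \textup{(1)} of the main theorem holds with $D_j=\{s_j=0\}$.
\end{thm}

\begin{proof}
By (P1) and \ref{open}, the stack is algebraic and locally of finite type, with affine diagonal. It is smooth over $\cB$, because obstructions lie in $H^2(\ad E)$, which vanishes on a twisted curve.

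Fix a geometric point of $\cB$ over $o$. Away from the chain, $P$ has the sections
\begin{equation}\label{triv}
\rho(u)\ \text{ on the branch }x\neq0,\qquad \rho(v)^{-1}\ \text{ on the branch }y\neq0 .
\end{equation}
Use them to glue $P$ to the trivial torsor on $C-c$. This gives an admissible torsor $E_0$.

Any admissible $E$ is trivial on $C-c$ by (P3). So it arises from $E_0$ by changing the gluing by an element of $G(U'-c)$, for some \'etale neighbourhood $U'$ of $c$ in the curve. After shrinking $U'$, this element is a product $\prod\epsilon_{\alpha_i}(f_i)$, again by (P3). The elements $\prod\epsilon_{\alpha_i}(zf_i)$, with $z\in\bA^1$, define a family joining $E_0$ to $E$. So the fibre is connected.

Over $K$ we have $\cW_K=C_K$, and admissibility is no condition. So the generic fibre is $\Bun(C_K)$. It is geometrically connected by the same argument, with any point in place of $c$.

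Regularity, flatness and the normal crossing property now pull back from $\cB$. So do the irreducibility of $\cB$ and the smoothness and irreducibility of each $\{s_j=0\}$.
\end{proof}

\subsubsection*{The adjoint sheaf}
To a Gieseker torsor $E$ over $S$ we attach the sheaf of Lie algebras $F=p_*\ad E$ on $C_S$. Near the node it is $(\ft\otimes\cO)\oplus\bigoplus F_\alpha$. By \ref{local}, it is flat over $S$, commutes with base change, and has torsion-free fibres of rank $n$. Since the stack is connected, $\chi(F)=n(1-g)$ on every fibre.

\begin{lem}\label{adjoint}
Let $E$ be a geometric point of $\Gies$ over $o$, lying over the subset $I\subset J$. Let $\nu:\tilde C\to C$ be the normalization, and put $\Delta=2\nu^{-1}(c)$.
\begin{enumerate}
\item The torsor $E|_{C-c}$ extends to a torsor on $\tilde C$ whose adjoint bundle $V$ satisfies $\nu_*V(-\Delta)\subset F\subset\nu_*V(\Delta)$.
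\item Let $\Der(F)$ be the sheaf of $\cO_C$-linear derivations of $F$. Then $\Der(F)/F$ is supported at $c$ and has length at most $|I|-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cO$ be the henselian local ring at $c$, with maximal ideal $\fm$, normalization $\tilde\cO$ and total ring of fractions $Q$.

(1) Extend $E$ by the sections \eqref{triv}. On the two branches, the root summand $V_\alpha$ is then generated by $\sigma$ and $\sigma'/y$ if $\alpha>0$, and by $\sigma/x$ and $\sigma'$ if $\alpha<0$. Let $L$ be the $\tilde\cO$-module generated by $\sigma$ on the first branch and by $\sigma'$ on the second. Then $L\subset V_\alpha\subset\fm^{-1}L$, while $\fm L\subset F_\alpha\subset\fm^{-1}L$ by \eqref{rel}. The inclusions for the Cartan summand are clear.

(2) Derivations of a semisimple Lie algebra are inner. So the quotient is supported at $c$, and a derivation at $c$ is $\ad\delta$ for some $\delta=\delta_0+\sum\delta_\alpha\in F\otimes Q$, with $\delta_0\in\ft\otimes Q$. From $[\ft,\delta]\subset F$ we get $\delta_\alpha\in F_\alpha$. We may therefore assume that $\delta=\delta_0$.

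Multiplication by $\alpha(\delta_0)$ preserves $F_\alpha$. So $\alpha(\delta_0)$ lies in $\tilde\cO$, and it lies in $\cO$ if $F_\alpha$ is free. Thus $\Der(F)/F$ embeds in the subspace of $\ft\otimes\tilde\cO/\cO\simeq\ft$ killed by all $\alpha$ for which $F_\alpha$ is free.

Let $j\notin I$, and let $\alpha$ be the gradient of the $j$-th affine simple root. Then $\alpha^+$ vanishes at every vertex except $\theta_j$. Hence $s^e\neq0$, and $F_\alpha$ is free. These $\ell+1-|I|$ roots are linearly independent, since $I\neq\emptyset$. The bound follows.
\end{proof}

\section{Gieseker torsors in one-parameter families}

\begin{prop}\label{traits}
Let $R$ be a trait. Restriction from Gieseker torsors over $R$ to $G$-torsors on $C_R^\circ$ is fully faithful. Every $G$-torsor on $C_R^\circ$ lies in its image after a root of $\pi$ is adjoined to $R$.
\end{prop}

\begin{proof}
There is nothing to prove if $t$ is a unit. Otherwise choose $\pi$ with $t=\pi^q$. Let $\cO$ be the henselization of $C_R$ at the node. Let $\cO'$ be the henselization of the regular ring $R[\tilde x,\tilde y]/(\tilde x\tilde y-\pi)$ at the origin. The group $\mu_q$ acts on $\cO'$ by $(\zeta\tilde x,\zeta^{-1}\tilde y)$, freely off the closed point. Its ring of invariants is $\cO$, with $x=\tilde x^q$ and $y=\tilde y^q$.

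\emph{Types.} By (P2), $G$-torsors on the punctured spectrum of $\cO$ are the same as $\mu_q$-equivariant $G$-torsors on $\Spec\cO'$. Two of these are isomorphic as soon as their fibres at the closed point are. Indeed, their scheme of isomorphisms is then smooth and affine over $\cO'$ and has a fixed point. Choose eigenfunctions that give coordinates on the closed fibre at this point. They cut out a $\mu_q$-stable subscheme which is \'etale there, and its unique section through the point is equivariant.

So these torsors are classified by conjugacy classes of homomorphisms $\mu_q\to G$, that is, by Weyl group orbits in $\frac1qY(T)/Y(T)$. As $Y(T)$ is the coroot lattice, each orbit is represented by a unique point $\theta$ of the closed alcove with $q\theta\in Y(T)$. We call $\theta$ the \emph{type}. It does not change when a root of $\pi$ is adjoined.

An $R$-point of $\cB$ is uniquely isomorphic to exactly one point $s=(\pi^{q_j})_j$, with $q_j\geq0$ and $\sum d_jq_j=q$. The substitution $u_j=\tilde x^{q_j}$, $v_j=\tilde y^{q_j}$ maps the punctured spectrum of $\cO'$ to $\Omega$. It is equivariant for the homomorphism $\zeta\mapsto(\zeta^{q_j})_j\in\Gamma$. So over this $R$-point the torsor $P$ has type
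\begin{equation}\label{type}
\theta=\sum_j\frac{d_jq_j}{q}\,\theta_j .
\end{equation}

\emph{Existence.} Take a torsor on $C_R^\circ$. Its type has rational barycentric coordinates. Adjoining a suitable root of $\pi$ makes $q$ so divisible that \eqref{type} has a solution in integers $q_j\geq0$. The torsor is then isomorphic to $P$ on a punctured \'etale neighbourhood of $c$. Gluing the two gives a Gieseker torsor.

\emph{Full faithfulness.} Restriction is faithful, because $C_R^\circ$ is schematically dense in $\cW_R$. By \eqref{type}, two Gieseker torsors with isomorphic restrictions lie over the same $R$-point of $\cB$. Both are isomorphic to $P$ over $\cO$. It remains to show that an automorphism $\phi$ of $P$ over the punctured spectrum of $\cO$ extends across the chain.

Put $\tau=q\theta|_{\mu_q}$. By (P2), $\phi$ is an element of $G(\cO')$ satisfying
\[
\phi(\zeta\tilde x,\zeta^{-1}\tilde y)=\tau(\zeta)\,\phi(\tilde x,\tilde y)\,\tau(\zeta)^{-1}.
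\]
Its value $\phi_0$ at the closed point centralizes $\tau$. We regard $\phi_0$ as a constant, by means of a coefficient field of $R$ containing $k$. By (P3) the centralizer is connected, so it is generated by $T$ and the root subgroups it contains. The element $\phi_0^{-1}\phi$ lies in the big cell. Its factors in $T$ and in the root subgroups are unique, and hence satisfy the same equivariance condition.

Thus $\phi$ is a product of elements of $T(\cO)$ and of elements $\epsilon_\alpha(f)$, where $f$ is a section of $\cL_\alpha$ over the punctured spectrum. The former extend, because $P$ is induced from a $T$-torsor. The module $F_\alpha=p_*\cL_\alpha$ is $R$-flat with torsion-free closed fibre, so it has depth two. Hence $f$ extends to a section of $\cL_\alpha$ across the chain, and $\epsilon_\alpha(f)$ extends too.
\end{proof}

\begin{rem}\label{compare}
An admissible pair on the minimal resolution of $C_R$ is defined in \cite[\S5]{B} as the transform of a $(\mu_q,G)$-torsor on the cyclic cover of the node, glued to a $G$-torsor on $C_R^\circ$. By (P2), these data amount to the torsor on $C_R^\circ$ alone. By \ref{traits}, our Gieseker torsors over $R$ are given by the same data, up to adjoining a root of $\pi$.
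\end{rem}

\begin{rem}\label{mult}
Consider any regular degeneration over $A$ whose objects are $G$-torsors away from the node. Suppose that one of its components has multiplicity $q$ and consists generically of limits of type $\theta_j$, as described in \cite[\S8]{B}. A transversal trait has $t=\pi^q$. Hence $q\theta_j\in Y(T)$, and $d_j$ divides $q$. So our multiplicities are the least possible.

To obtain a reduced fibre, replace all the $d_j$ by a common multiple $r$. Put $t=t'^{\,r}$, and pull $\cW$ back from $\cB$ to the quotient of $\Spec k[[t']][s]/(s_0\cdots s_\ell-t')$ by $\{\gamma:\gamma_0\cdots\gamma_\ell=1\}$. All our proofs apply unchanged to this base. They give the main theorem over $k[[t']]$, with closed fibre $\sum D_j$.
\end{rem}

\begin{center}\underline{\sc Part II}\end{center}

\section{$\mathtt L$-semistability via GIT}

Let $\cO(1)$ be the line bundle on $C_A$ defined by a section of the smooth locus. Fix
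\[
m\geq2n(g+4),\qquad N=n(m+1-g).
\]
Let $\mathsf P=k[\fg^N]^G=\bigoplus_r\mathsf P_r$. Choose $r_0\geq n$ such that $\mathsf P$ is generated in degrees at most $r_0$. Consider the vector bundle
\[
Z=\bigoplus_{r=1}^{r_0}\Hom\bigl(\mathsf P_r,H^0(C_A,\cO(rm))\bigr)
\]
over $A$, with its natural action of $\GL(N)$. The scalars grade $\cO(Z)$ by nonnegative integers, and the part of degree zero is $k[[t]]$. Let $Z^{ss}$ be the locus where some homogeneous $\SL(N)$-invariant of positive degree is nonzero. Then $[Z^{ss}/\GL(N)]$ has the good moduli space $\mathcal Q=\Proj\cO(Z)^{\SL(N)}$, which is projective over $A$.

Let $E$ be a Gieseker torsor, and let $h=(h_1,\dots,h_N)$ be any sections of $F(m)$. Since $p_*\cO=\cO$, each $f\in\mathsf P_r$ gives a section $f(h)$ of $\cO(rm)$. We obtain a point $\Phi(E,h)$ of $Z$.

The conditions that $H^1(F(m))=0$ and that $F(m)$ be globally generated define an open substack of $\Gies$. Let $\cY$ be the $\GL(N)$-torsor over it of bases $h$ of $H^0(F(m))$. By \ref{stack}, $\cY$ is regular, irreducible and flat over $A$. The \emph{Gieseker map} is the equivariant morphism
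\[
\Phi:\cY\longrightarrow Z .
\]
Under it, homogeneous $\SL(N)$-invariants pull back to sections of powers of $\mathtt L=\det H^0(F(m))^{-1}$.

\begin{defn}\label{Lss}
The stack of \emph{$\mathtt L$-semistable} Gieseker torsors is the open substack
\[
\Giesss=[\Phi^{-1}(Z^{ss})/\GL(N)].
\]
\end{defn}

Given rational numbers $\mu_1,\dots,\mu_N$, say that an element of $\mathsf P$ of multidegree $(a_1,\dots,a_N)$ has \emph{weight} $\sum a_i\mu_i$. At a geometric point, the Hilbert--Mumford criterion gives the following two statements.
\begin{enumerate}
\item[(H1)] Suppose that $\Phi(E,h)\in Z^{ss}$, and that $f(h)=0$ for every $f$ of positive weight. Then $\sum\mu_i\leq0$.
\item[(H2)] Suppose that $\Phi(E,h)\notin Z^{ss}$. Then, after changing $h$ by $\GL(N)$, there are $\mu_1\geq\dots\geq\mu_N$ with sum zero such that $f(h)=0$ for every $f$ of weight $\geq0$ and of degree between $1$ and $r_0$.
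\end{enumerate}
To see (H1), note that a homogeneous $\SL(N)$-invariant of positive degree has multidegree $(a,\dots,a)$ with $a>0$. If $\sum\mu_i>0$, each of its monomials has a factor of positive weight, and so it vanishes.

\begin{prop}\label{bounded}
Let $E$ be any geometric point of $\Gies$. Let $h_1,\dots,h_N$ be any sections of $F(m)$ with $\Phi(E,h)\in Z^{ss}$. Then $(E,h)$ is a point of $\cY$.
\end{prop}

\begin{proof}
The $h_i$ are linearly independent. Otherwise we could arrange $h_1=0$, and the weights $(1,0,\dots,0)$ would contradict (H1). Let $H$ be their span.

Take $V$ and $\Delta$ as in \ref{adjoint}(1). If the curve is smooth, take $V=F$ and $\Delta=0$. Let $V_\lambda$ be the Harder--Narasimhan quotient of $V$ of slope $\lambda$, and let $r_\lambda$ be its rank. The Killing form makes $V$ self-dual, so $r_\lambda=r_{-\lambda}$. The Harder--Narasimhan filtration induces a filtration of $H$. Let $n_\lambda$ be the dimensions of its graded pieces.

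A semistable bundle of rank $r$ and slope $\mu$ has $h^0\leq r\max(0,\mu+1)$, as one sees by twisting down until the slope is negative. Since $\deg\Delta\leq4$, we get
\begin{equation}\label{cap}
n_\lambda\leq r_\lambda\max(0,M+\lambda),\qquad\text{where }M=m+5 .
\end{equation}
Choose the basis $h$ of $H$ adapted to the filtration, and let $\mu_i$ be the slope attached to $h_i$. By polarization, an invariant $f$ defines a map to $\cO$ from a tensor product of steps of the filtration. By (P4), all slopes of this product are at least the weight of $f$. So $f(h)=0$ if the weight is positive, and (H1) gives
\begin{equation}\label{wt}
\sum_\lambda\lambda\,n_\lambda\leq0 .
\end{equation}

Let $\lambda_1$ be the largest slope, and put $a=\min(\lambda_1,M)$. Suppose that $a>0$. By \eqref{cap}, $n_\lambda=0$ for $\lambda<-a$. Using \eqref{wt}, \eqref{cap} and $r_\lambda=r_{-\lambda}$, we find
\begin{align*}
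aN\leq\sum_\lambda(a-\lambda)n_\lambda
&\leq\sum_{|\lambda|\leq a}r_\lambda(a-\lambda)(M+\lambda)\\
&=\sum_{|\lambda|\leq a}r_\lambda(aM-\lambda^2)\ \leq\ naM-2a^2 .
\end{align*}
If $a=\lambda_1$, the last step comes from the terms $\lambda=\pm a$. If $a=M<\lambda_1$, it holds because the sum omits the slopes $\pm\lambda_1$. Therefore $2a\leq nM-N=n(g+4)$. This forces $a<M$, and so $\lambda_1\leq n(g+4)/2$.

Let $z$ be a closed point of the curve. The sheaf $\fm_zF(m)$ contains $\nu_*V(-\Delta-\nu^{-1}z)(m)$, with quotient of finite length. All slopes of the latter bundle are at least $m-n(g+4)/2-6>2g-2$. Hence $H^1(\fm_zF(m))=0$ for every $z$. So $F(m)$ is globally generated and $H^1(F(m))=0$. Then $h^0(F(m))=N$, and $h$ is a basis.
\end{proof}

\begin{prop}\label{generic}
A torsor on the geometric generic fibre is $\mathtt L$-semistable if and only if it is $\mu$-semistable.
\end{prop}

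\begin{proof}
Let $E$ be $\mathtt L$-semistable, and keep the notation above. The bound on the slopes gives $H^1(V_\lambda(m))=0$, so $n_\lambda=r_\lambda(\lambda+m+1-g)$. Now \eqref{wt} reads $\sum r_\lambda\lambda^2\leq0$. Thus $\ad E$ is semistable, and so is $E$ by (P4).

Conversely, let $F=\ad E$ be semistable. Then $F(m)$ is globally generated and has no $H^1$. Every subsheaf $F'$ satisfies $h^0(F'(m))\leq(N/n)\rk F'$. Indeed, each Harder--Narasimhan quotient of $F'$ embeds in a twist of itself with slope in $(-1,0]$, and after twisting by $m$ that bundle has no $H^1$.

Suppose that $E$ is not $\mathtt L$-semistable, and take $h$ and $\mu_i$ as in (H2). Let $i_1<\dots<i_n$ be the indices at which the generic rank of $h_1,\dots,h_i$ increases. The bound above gives $i_j-1\leq(j-1)N/n$. Hence $\sum_j\mu_{i_j}\geq(n/N)\sum_i\mu_i=0$. But $\det(h_{i_1},\dots,h_{i_n})$ is a nonzero value of an invariant of degree $n$. This contradicts (H2).
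\end{proof}

\begin{rem}
Let $E$ be $\mathtt L$-semistable. A cocharacter of $\mathrm{Aut}(E)$ over the function field of the curve grades the generic fibre of $F$. Let $F^i\subset F$ be the saturated subsheaf given by the weights $\geq i$. Applying (H1) to the filtration by the spaces $H^0(F^i(m))$ gives $\sum_i\bigl(h^0(F^i(m))-(N/n)\rk F^i\bigr)\leq0$. Hence $\sum_i\deg F^i\leq0$. This is Schmitt's inequality for the adjoint representation, on which the {\tt tf}-semistability of \cite{B} is modelled. We shall not need it.
\end{rem}

\section{Lie lattices and an extension result}

Let $\cO$ be a discrete valuation ring containing $k$, with uniformizer $\pi$, and put $\cO_r=\cO[\pi^{1/r}]$. A \emph{Lie lattice} in a Lie algebra over the fraction field is a lattice closed under the bracket.

\begin{lem}\label{lattice}
Let $\Lambda$ be a Lie lattice in a semisimple Lie algebra. For some $r$, it is contained in a Lie lattice over $\cO_r$ whose reduction is semisimple.
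\end{lem}

\begin{proof}
Call a Lie lattice over some $\cO_r$ a \emph{candidate} if it contains $\Lambda$ and is stable under the Galois group $\mu_r$. The Killing form is integral on a candidate. So all candidates lie in $\pi^{-b}\Lambda\otimes\cO_r$, for one integer $b$.

A $\mu_r$-stable lattice has the form $\bigoplus_{i=0}^{r-1}\pi^{i/r}\Lambda_i$, for a chain of $\cO$-lattices $\Lambda_0\subset\dots\subset\Lambda_{r-1}\subset\pi^{-1}\Lambda_0$. By the Iwahori--Bruhat decomposition of the general linear group, some basis $(X_i)$ of $\Lambda$ is adapted to this chain. So every candidate has the form $\bigoplus\cO_r\pi^{-w_i}X_i$, with $w_i\in\mathbb Q$.

Conversely, take a basis of $\Lambda$, with structure constants $c_{ij}^l$. A rational vector $w$ defines a candidate exactly when
\[
0\leq w_i\leq b,\qquad w_i+w_j-w_l\leq\min\bigl(\mathrm{val}(c_{ij}^l),\,2b\bigr)\qquad\text{for all }i,j,l .
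\]
As the basis varies, these inequalities define only finitely many rational polytopes. So some candidate $\Lambda'$, defined over $\cO_r$ say, maximizes $\sum w_i$. This sum is $1/r$ times the length of $\Lambda'/(\Lambda\otimes\cO_r)$.

Suppose that the reduction of $\Lambda'$ is not semisimple. The last nonzero term of the derived series of its radical is a $\mu_r$-stable abelian ideal. Let $\mathfrak a\subset\Lambda'$ be its inverse image. Then $[\Lambda',\mathfrak a]\subset\mathfrak a$ and $[\mathfrak a,\mathfrak a]\subset\pi^{1/r}\Lambda'$. So $\Lambda'$ and $\pi^{-1/(2r)}\mathfrak a$ span a strictly larger candidate over $\cO_{2r}$, a contradiction.
\end{proof}

\begin{prop}\label{extend}
Let $R$ be a trait, and let $(E,h)$ be a point of $\cY$ over its fraction field. Suppose that $\Phi(E,h)$ extends to an $R$-point of $Z^{ss}$. Then, after a root of $\pi$ is adjoined to $R$, the pair $(E,h)$ extends to an $R$-point of $\cY$.
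\end{prop}

\begin{proof}
Let $\cO$ be the local ring of $C_R$ at the generic point of the closed fibre. It has uniformizer $\pi$. Trivialize $\cO(1)$ there. Let $\Lambda$ be the Lie algebra over $\cO$ generated by the $h_i$ in the generic fibre of $\ad E$.

By hypothesis $f(h)\in\cO$ for generators $f$ of $\mathsf P$, and hence for all $f\in\mathsf P$. In particular, the Killing pairing of any iterated bracket of the $h_i$ with any $h_j$ lies in $\cO$. So $\Lambda$ lies between the lattice $\sum\cO h_i$ and its dual, and it is a Lie lattice. By \ref{lattice}, after adjoining a root of $\pi$ to $R$, it lies in a Lie lattice $\Lambda'$ with semisimple reduction.

We claim that, after a further root is adjoined, $E$ extends over $\cO$ with adjoint bundle $\Lambda'$. By rigidity, there is an isomorphism $\Lambda'\otimes\cO^{sh}\simeq\fg\otimes\cO^{sh}$ over the strict henselization. The group $\mathrm{Aut}(\fg)$ is the product of $\mathrm{Ad}(G)$ and the diagram automorphisms. So, after correction by a diagram automorphism, this isomorphism is induced by a trivialization of $E$ over a finite extension of the fraction field of $\cO^{sh}$. Every such extension is obtained by adjoining a root of $\pi$, and we adjoin that root to $R$. The trivialization extends $E$ over $\cO^{sh}$, and the descent datum extends by (P6). This proves the claim.

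Now $E$ is defined outside a closed set of codimension two in $C_R^\circ$. It extends to $C_R^\circ$ by (P2). After one more root is adjoined, it extends to a Gieseker torsor by \ref{traits}. The $h_i$ are regular in codimension one, and $F$ has depth two at the closed points of $C_R$. So the $h_i$ are sections of $F(m)$ on $C_R$. Their restrictions to the closed fibre define a point of $Z^{ss}$. By \ref{bounded}, $(E,h)$ is an $R$-point of $\cY$.
\end{proof}

\section{The moduli construction}

\begin{prop}\label{qf}
The stack $\cY$ is a separated Deligne--Mumford stack, and $\Phi$ is locally quasi-finite.
\end{prop}

\begin{proof}
The diagonal of $\cY$ over $A$ is affine and of finite type. Since $\cY_K$ is dense in $\cY$, it is enough to test its properness on discrete valuation rings in which $t\neq0$, and hence on traits. Take two $R$-points $(E,h)$ and $(E',h')$, and an isomorphism between them over the fraction field. It sends $h_i$ to $h'_i$, and these sections generate the twisted adjoint bundles on $C_R^\circ$. So it extends over $C_R^\circ$ by (P6), and then over $R$ by \ref{traits}. The diagonal is therefore finite. In characteristic zero this proves the first assertion.

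Fix a geometric point $z$ of $Z$. The fibre $\cY_z$ is a finite union of strata, one for each point $\beta$ of the geometric fibre of $\cB$. The pull-back $\cY_{z,\beta}$ of $\cY_z$ along $\beta$ is a torsor over that stratum under the stabilizer $\Gamma_\beta$. So it suffices to show that the tangent spaces of $\cY_{z,\beta}$ have dimension at most $\dim\Gamma_\beta$.

A tangent vector at $(E,h)$ is a first order deformation $(E',h')$ on the fixed curve $\cW_\beta$, with $f(h')=f(h)$ for all $f\in\mathsf P$. Let $F'$ be its adjoint sheaf. The $h'_i$ generate $F'(m)$. The Killing form is nondegenerate away from the node, and $F'$ has no sections supported at the node. It follows that $F'(m)$ is the image of the matrix
\[
\bigl(\kappa(h'_i,h'_j)\bigr):\cO^N\longrightarrow\cO(2m)^N ,
\]
and that its bracket is determined by the sections $\kappa([h'_i,h'_j],h'_l)$. All these are values of invariants. So there is a unique isomorphism of Lie algebra sheaves $\iota:F'\simeq F[\varepsilon]$ taking $h'$ to $h$.

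Since $R^1p_*\ad E=0$, the deformation $E'$ is trivial over the inverse image under $p$ of any affine open set. Comparing such a trivialization with $\iota$ gives a local derivation of $F$. A change of trivialization changes it by an arbitrary inner derivation. We thus obtain a linear map from the tangent space to $H^0(\Der(F)/F)$.

If a tangent vector maps to zero, the local trivializations can be chosen to induce $\iota$. They are then unique, because $F$ has trivial centre. So they glue to a trivialization of $(E',h')$, and the linear map is injective. On the smooth curve its target is zero. On the nodal curve its target has dimension at most $|I|-1=\dim\Gamma_\beta$, by \ref{adjoint}(2).
\end{proof}

\begin{thm}\label{moduli}
The stack $\Giesss$ has a good moduli space $\cM$ which is finite over $\mathcal Q$. Part \textup{(2)} of the main theorem holds.
\end{thm}

\begin{proof}
By \ref{qf} and the Keel--Mori theorem, $\cY$ has a coarse space $\overline Y$. It is normal and integral. It is separated and locally quasi-finite over $Z$, and so it is a scheme. Let $Z'$ be the spectrum of the integral closure of $\cO(Z)$ in the function field of $\overline Y$. It is finite over $Z$, since $Z$ is excellent. By Zariski's main theorem, $\overline Y\to Z'$ is an open immersion. In particular $\cY$ is of finite type.

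We claim that every point $z'\in Z'$ above $Z^{ss}$ lies in $\overline Y$. This is clear for the generic point. For any other, choose a trait mapping to $Z'$, with closed point going to $z'$ and generic point going to the generic point. After enlarging the trait, we may assume that its generic point lifts to $\cY$. By \ref{extend}, after a further finite extension, the lift extends over the trait. Since $Z'$ is separated, this shows that $z'\in\overline Y$.

Thus $\Phi^{-1}(Z^{ss})\to Z^{ss}$ is a coarse space morphism followed by a finite morphism. In characteristic zero, direct image along it is exact and preserves coherence. By (P5), the same holds for the composite
\[
\phi:\Giesss\longrightarrow[Z^{ss}/\GL(N)]\longrightarrow\mathcal Q .
\]
Hence the relative spectrum $\cM$ of $\phi_*\cO$ is finite over $\mathcal Q$, and it is a good moduli space for $\Giesss$. In particular $\cM$ is projective over $A$.

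The stack is regular and flat over $A$. So $\phi_*\cO$ is a sheaf of normal rings without $t$-torsion, and $\cM$ is normal and flat over $A$. By (P5), its geometric points are the $S$-equivalence classes. By (P5) and \ref{generic}, $\cM_K$ is universal for maps from the stack of $\mu$-semistable $G$-torsors on $C_K$ to schemes. It is therefore Ramanathan's moduli scheme.
\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[Al]{Al} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[B]{B} V. Balaji, \emph{Torsors on semistable curves and degenerations}, arXiv:1901.01529, version of 22 January 2021.

\bibitem[BIS]{BIS} D. Bejleri, G. Inchiostro, M. Satriano, \emph{Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem[BG]{BG} P. Belkale, A. Gibney, \emph{On finite generation of the section ring of the determinant of cohomology line bundle}, arXiv:1606.08726.

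\bibitem[Bh]{Bh} U. N. Bhosle, \emph{Tensor fields and singular principal bundles}, Int. Math. Res. Not. (2004).

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. 244 (1979).

\bibitem[F1]{F1} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).

\bibitem[F2]{F2} G. Faltings, \emph{Moduli-stacks for bundles on semistable curves}, Math. Ann. 304 (1996).

\bibitem[G1]{G1} D. Gieseker, \emph{On the moduli of vector bundles on an algebraic surface}, Ann. of Math. 106 (1977).

\bibitem[G2]{G2} D. Gieseker, \emph{A degeneration of the moduli space of stable bundles}, J. Differential Geom. 19 (1984).

\bibitem[GS]{GS} T. L. G\'omez, I. Sols, \emph{Moduli space of principal sheaves over projective varieties}, Ann. of Math. 161 (2005).

\bibitem[HR]{HR} J. Hall, D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019).

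\bibitem[HHIS]{HHIS} D. Halpern-Leistner, A. Fernandez Herrero, G. Inchiostro, S. Stephens, \emph{Alternative moduli of twisted curves}, arXiv:2610.30069.

\bibitem[Ha]{Ha} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber Dedekindringen}, Invent. Math. 4 (1967).

\bibitem[Ka]{Ka} I. Kausz, \emph{A Gieseker type degeneration of moduli stacks of vector bundles on curves}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[La]{La} A. Langer, \emph{Moduli spaces of principal bundles on singular varieties}, arXiv:1108.6165.

\bibitem[Li]{Li} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001).

\bibitem[MT]{MT} J. Martens, M. Thaddeus, \emph{Compactifications of reductive groups as moduli stacks of bundles}, Compos. Math. 152 (2016).

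\bibitem[NS]{NS} D. S. Nagaraj, C. S. Seshadri, \emph{Degenerations of the moduli spaces of vector bundles on curves II}, Proc. Indian Acad. Sci. Math. Sci. 109 (1999).

\bibitem[RR]{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).

\bibitem[Ra]{Ra} A. Ramanathan, \emph{Moduli for principal bundles over algebraic curves I, II}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996).

\bibitem[Sc]{Sc} A. H. W. Schmitt, \emph{Singular principal $G$-bundles on nodal curves}, J. Eur. Math. Soc. 7 (2005).

\bibitem[So]{So} P. Solis, \emph{A complete degeneration of the moduli of $G$-bundles on a curve}, arXiv:1311.6847.

\bibitem[St1]{St1} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem[St2]{St2} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[W]{W} A. Wilson, \emph{Compactifications of moduli of $G$-bundles and conformal blocks}, arXiv:2104.07549.

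\bibitem[ZZ]{ZZ} Y. Zhang, M. Zhou, \emph{Moduli spaces and the algebra of conformal blocks}, arXiv:2603.17517.

\end{thebibliography}

\end{document}
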